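# Heat kernel moments on GL_N by differentiating at the identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp proved that the noncommutative distribution of a random matrix drawn from the heat kernel measure on $\mathrm{GL}_N$ converges almost surely, with bias and variance $O(N^{-2})$. We prove this in about a page, using the heat series, the product rule and the covariance of a GUE matrix. The proof gives explicit constants for every $N$. We then give short proofs of the other main theorems of Kemp's paper.

## 1. The theorem

Write $\operatorname{tr}=\frac1N\operatorname{Tr}$. Let $\beta$ be an orthonormal basis of the skew-Hermitian matrices $\mathfrak u_N$ for the inner product $-N\operatorname{Tr}(XY)$. For a matrix $\xi$ and a smooth function $F$ on $\mathrm{GL}_N=\mathrm{GL}(N,\mathbb C)$, put
$$\partial_\xi F(Z)=\frac{d}{d\tau}\Big|_{\tau=0}F(Ze^{\tau\xi}).$$
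Fix $s>0$ and $0\le t\le 2s$, and let
$$L=\frac12\Big(s-\frac t2\Big)\sum_{X\in\beta}\partial_X^2+\frac t4\sum_{X\in\beta}\partial_{iX}^2 .$$

Let $Z^N$ be the position at time $1$ of the diffusion on $\mathrm{GL}_N$ with generator $L$, started at $I$. For $0<t<2s$, its law is the heat kernel measure $\mu^N_{s,t}$ of [K1]. For $t=0$, it is the heat kernel measure $\rho^N_s$ on the unitary group $\mathrm U_N$.

Let $\mathcal A=\mathbb C\langle A,A^{-1},A^*,A^{-*}\rangle$ be the $*$-algebra of noncommutative Laurent polynomials, where $A^{-*}=(A^*)^{-1}$. A *noncommutative distribution* is a linear functional $\varphi$ on $\mathcal A$ with $\varphi(1)=1$, $\varphi(fg)=\varphi(gf)$ and $\varphi(ff^*)\ge0$. For a linear combination of words $f=\sum a_ww$, put $\|f\|_1=\sum|a_w|$.

**Theorem 1.** *There is a noncommutative distribution $\varphi_{s,t}$ such that, for every $N\ge1$ and every linear combination $f$ of words of length at most $n$,*
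$$\big|\mathbb E\operatorname{tr}f(Z^N)-\varphi_{s,t}(f)\big|\le\frac{e^{sn^2/2}\,\|f\|_1}{N^2},\qquad \operatorname{Var}\operatorname{tr}f(Z^N)\le\frac{e^{2sn^2}\,\|f\|_1^2}{N^2}.$$
*For any coupling of the matrices $Z^N$, almost surely $\operatorname{tr}f(Z^N)\to\varphi_{s,t}(f)$ for all $f\in\mathcal A$.*

This is Theorem 1.6 of [K1], the central result of that paper, with explicit constants. The other main theorems of [K1] (1.2, 1.3, 1.5 and 1.8) are proved in Section 3.

### Earlier work

The unitary limit is due to Biane [B1], and independently to Rains [R] and Xu [X]. On $\mathrm{GL}_N$ the theorem is due to Kemp [K1], building on Driver–Hall–Kemp [DHK]. Cébron [C] independently proved convergence in the case $s=t$.

These are the simplest proofs I know on $\mathrm{GL}_N$, and they share one method; see [H] for an exposition. In [K1] it has five parts.

1. Introduce a formal algebra of trace polynomials in infinitely many variables.
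2. Prove an intertwining theorem, imported from [DHK], by which $L$ acts on this algebra as $M_0+N^{-2}M_1$.
3. Compare $e^{M_0+N^{-2}M_1}$ with $e^{M_0}$ by a perturbation argument.
4. Use that $M_0$ is a derivation to see that $e^{M_0}$ is multiplicative. Then bound the variance by comparing three expectations with their limits.
5. Estimate operator norms of $M_0$ and $M_1$ to obtain explicit constants.

Kemp [K2] identifies the limit with a free multiplicative Brownian motion, using the variance bound of [K1] as an input. Much longer arguments give strong convergence [BCC] and weak convergence of the empirical eigenvalue distribution [BCKP]. Those results go beyond [K1] and are not reproved here.

For the unitary group, convergent expansions in $N^{-2}$ were obtained by Lévy [L], through Schur–Weyl duality, and by Park–Pfeffer–Sheffield–Yu [PPSY], through a discrete approximation and Wick's formula.

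### What is new

The contribution is a proof that needs none of parts 1–5. That machinery serves to describe $L$ at a general point $Z$, so that it can be iterated. We instead **take all derivatives first, set $Z=I$, and only then average over the directions of differentiation**.

The letters $Z,Z^{-1},Z^*,Z^{-*}$ then disappear before any average is computed. What remains are products of traces of independent Gaussian matrices, each occurring exactly twice. One count of these terms gives the limit, both rates and the constants.

The ingredients are classical. The heat series (3) is the usual starting point. The identities (S) and (J) are the standard GUE contraction rules, called "magic formulas" in [DHK]. The principle that each joining of traces costs $N^{-2}$ is that of the genus expansion, as in [L, PPSY].

The count also improves the estimates of [K1]. Its Gevrey-class theorems now hold at the endpoint exponents, which [K1] excludes (Corollary 3).

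## 2. Proof of Theorem 1

A *trace monomial of degree $n$* is a function
$$F(Z)=\operatorname{tr}w_1(Z)\cdots\operatorname{tr}w_q(Z),$$
where the $w_i$ are words in $Z,Z^{-1},Z^*,Z^{-*}$ with $n$ letters in all.

### Step 1. A Gaussian lemma

Let $H,H'$ be independent GUE matrices, normalized by $\mathbb E H_{ab}H_{cd}=\delta_{ad}\delta_{bc}/N$. Thus $iH$ and $iH'$ are standard Gaussian vectors in $\mathfrak u_N$. Put
$$W=i\sqrt{s-t/2}\;H+\sqrt{t/2}\;H'.$$
Since $\partial_\xi$ is real-linear in $\xi$, we have $L=\frac12\mathbb E\,\partial_W^2$. For $W',W''\in\{W,W^*\}$,
$$\mathbb E\,W'_{ab}W''_{cd}=\frac{\kappa}{N}\,\delta_{ad}\delta_{bc}.\tag{1}$$
Here $\kappa=s$ if exactly one of the two matrices is starred, and $\kappa=t-s$ otherwise. In both cases $|\kappa|\le s$. Summing over indices gives, for fixed matrices $P,Q$,
$$\mathbb E\operatorname{tr}(W'PW''Q)=\kappa\operatorname{tr}P\,\operatorname{tr}Q,\tag{S}$$
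$$\mathbb E\big[\operatorname{tr}(W'P)\operatorname{tr}(W''Q)\big]=\kappa N^{-2}\operatorname{tr}(PQ).\tag{J}$$
Let $W_1,W_2,\dots$ be independent copies of $W$.

**Lemma.** *Let $T$ be a product of normalized traces of words in $W_1,W_1^*,\dots,W_k,W_k^*$, in which each index $1,\dots,k$ occurs exactly twice. Then $\mathbb ET=cN^{-2g}$, where $|c|\le s^k$, $g$ is a nonnegative integer, and neither depends on $N$. If some index occurs in two different traces, we may take $g\ge1$.*

*Proof.* Integrate out one $W_r$ with the others fixed. By cyclicity of the trace, either (S) or (J) applies. The result is $\kappa$ or $\kappa N^{-2}$ times a product of the same kind with one index fewer. After $k$ steps, only factors $\operatorname{tr}I=1$ remain. If some index occurs in two different traces, integrate it out first. ∎

### Step 2. Expansion at the identity

The derivative $\partial_\xi$ acts on the four letters by
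$$Z\mapsto Z\xi,\qquad Z^{-1}\mapsto-\xi Z^{-1},\qquad Z^*\mapsto\xi^*Z^*,\qquad Z^{-*}\mapsto-Z^{-*}\xi^*.\tag{2}$$
In each case it keeps the letter and writes $\pm\xi$ or $\pm\xi^*$ next to it.

For a trace monomial $F$ of degree $n$, we have the heat series
$$\mathbb EF(Z^N)=\sum_{k\ge0}\frac{L^kF(I)}{k!}=\sum_{k\ge0}\frac1{2^kk!}\,\mathbb E\big[\partial_{W_1}^2\cdots\partial_{W_k}^2F(I)\big].\tag{3}$$
To justify it, let $V$ be the space of polynomials of degree at most $n$ in the entries of the four letters. It is finite-dimensional and, by (2), invariant under every $\partial_\xi$. By Itô's formula, a basis of $V$ evaluated along the diffusion solves a linear stochastic differential equation with constant coefficients and drift $L|_V$. Such a solution has locally bounded second moments, so its mean solves the corresponding linear ODE. This gives the first equality. The second follows from $L=\frac12\mathbb E\,\partial_W^2$ and independence.

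Now apply the product rule. By (2), each of the $2k$ derivatives chooses one of the same $n$ letters. Setting $Z=I$ then erases the letters. Hence
$$\partial_{W_1}^2\cdots\partial_{W_k}^2F(I)=\sum_{j\in\{1,\dots,n\}^{2k}}T_j,$$
where each $T_j$ is, up to sign, a product as in the Lemma, and its form does not depend on $N$. Writing $\mathbb ET_j=c_jN^{-2g_j}$, we obtain
$$\mathbb EF(Z^N)=\sum_{k,j}\frac{c_j}{2^kk!}\,N^{-2g_j},\qquad\sum_{k,j}\frac{|c_j|}{2^kk!}\le\sum_k\frac{n^{2k}s^k}{2^kk!}=e^{sn^2/2}.\tag{4}$$

### Step 3. Mean and covariance

Let $\ell(F)$ be the sum of the terms of (4) with $g_j=0$. It does not depend on $N$, and
$$|\mathbb EF(Z^N)-\ell(F)|\le e^{sn^2/2}N^{-2}.\tag{5}$$

Next let $G$ be a trace monomial of degree $m$, and apply (4) to $FG$. Call $j$ *unlinked* if, for every $r$, the two derivatives $\partial_{W_r}$ fall both on $F$ or both on $G$. Group these terms by the set of indices $r$ that fall on $F$. By independence, their sum is
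$$\sum_k\frac1{k!}\sum_{l=0}^k\binom kl L^lF(I)\,L^{k-l}G(I)=\mathbb EF(Z^N)\;\mathbb EG(Z^N).$$
In every other term, some index occurs in two different traces, so $g_j\ge1$. Since $\overline G$ is also a trace monomial of degree $m$, we conclude that
$$\big|\operatorname{Cov}\big(F(Z^N),G(Z^N)\big)\big|\le e^{s(m+n)^2/2}N^{-2}.\tag{6}$$

By (5), the limit $\varphi_{s,t}(f)=\lim_N\mathbb E\operatorname{tr}f(Z^N)$ exists for all $f\in\mathcal A$. It is unital, tracial and positive because $\mathbb E\operatorname{tr}$ is. Summing (5) and (6) over the words of $f$ gives the two bounds of the theorem. They imply
$$\mathbb E\sum_N|\operatorname{tr}f(Z^N)-\varphi_{s,t}(f)|^2<\infty,$$
and hence almost sure convergence. As there are countably many words, this holds for all $f$ simultaneously. ∎

### Remarks

1. Formula (4) is an absolutely convergent expansion in powers of $N^{-2}$, valid for all $N\ge1$. The bounds (5) and (6) cover products of traces as well as single traces.
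2. The exponent $2sn^2$ is sharp. For $N=1$ and $t=2s$ we have $Z=e^{\sqrt s\gamma}$ with $\gamma$ standard normal, so $\operatorname{Var}(Z^n)=e^{2sn^2}-e^{sn^2}$.
3. We used only $L=\frac12\mathbb E\,\partial_W^2$ and (1), with each $\kappa$ independent of $N$ and $|\kappa|\le s$. The proof therefore also covers the three-parameter family $W=e^{i\theta}(aH+ibH')$ studied in [BCC, BCKP], with $s=a^2+b^2$.

## 3. The other main theorems of [K1]

### 3.1 Convergence of $L^p$ norms

**Corollary 2** ([K1, Theorem 1.8]). *For $f\in\mathcal A$ and every even integer $p\ge2$, almost surely*
$$\|f(Z^N)\|_{L^p(\operatorname{tr})}\to\varphi_{s,t}\big((ff^*)^{p/2}\big)^{1/p}.$$
*This includes the unitary case $t=0$.*

*Proof.* Apply Theorem 1 to $(ff^*)^{p/2}$ and take $p$th roots. ∎

### 3.2 Eigenvalues and singular values

As in [K1], we use the following known facts to name the limits [BV, B1, B2]. For each $r\in\mathbb R$ there is a compactly supported probability measure $\nu_r$ on $\mathbb C\setminus\{0\}$ with moments
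$$\int z^n\,d\nu_r=e^{-|n|r/2}\sum_{k=0}^{|n|-1}\frac{(-r)^k}{k!}\,|n|^{k-1}\binom{|n|}{k+1}\qquad(n\in\mathbb Z\setminus\{0\}).\tag{7}$$
It lies on the unit circle for $r\ge0$ and on $(0,\infty)$ for $r\le0$. For $r>0$, (7) is the limit of $\mathbb E\operatorname{tr}U^n$ when $U$ has law $\rho_r^N$.

For $f(z)=\sum_{n\in\mathbb Z}a_nz^n$ and $\sigma>0$, set
$$\|f\|_{G_\sigma}^2=\sum_n e^{2\sigma n^2}|a_n|^2,\qquad\Theta(\sigma)=\sum_{d\in\mathbb Z}e^{-\sigma d^2/2}.$$
If $\|f\|_{G_\sigma}<\infty$, the series for $f$ converges locally uniformly on $\mathbb C\setminus\{0\}$. For invertible $Y$, the number $\operatorname{tr}f(Y)$ is then the integral of $f$ against the empirical eigenvalue measure of $Y$.

**Corollary 3** ([K1, Theorems 1.3 and 1.5]). *Let $(Y,\sigma,\nu)$ be either*
$$\big(Z^N,\ s,\ \nu_{s-t}\big)\qquad\text{or}\qquad\big(Z^N(Z^N)^*,\ 4s,\ \nu_{-2t}\big).$$
*If $\|f\|_{G_\sigma}<\infty$, then for all $N\ge1$,*
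$$\Big|\mathbb E\operatorname{tr}f(Y)-\int f\,d\nu\Big|\le\frac{\Theta(\sigma)}{N^2}\|f\|_{G_\sigma},\qquad\operatorname{Var}\operatorname{tr}f(Y)\le\frac{2\Theta(\sigma)}{N^2}\|f\|_{G_\sigma}^2.$$
*In particular, $\operatorname{tr}f(Y)\to\int f\,d\nu$ almost surely.*

The norms increase with $\sigma$, so this contains the statements of [K1], which require $\sigma>s$ and $\sigma>4s$ respectively.

The arXiv statement of [K1, Theorem 1.5] has $\nu_{-t}$ in place of $\nu_{-2t}$. The correct measure is $\nu_{-2t}$, as in [K2]. Indeed, $F(Z)=\operatorname{tr}ZZ^*$ satisfies $LF=tF$, so its mean is $e^t$.

*Proof.* We first identify the limiting moments, following [K1, §§4.3–4.4]. Let $D=\frac12\sum_X\partial_X^2$, which is $L$ for $(s,t)=(1,0)$. Let $\mathcal H$ be the algebra of functions generated by $p_n(Z)=\operatorname{tr}Z^n$, $n\in\mathbb Z$. By (2), (S) and (J), $D$ maps $\mathcal H$ into itself.

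Every $F\in\mathcal H$ is holomorphic, so $\partial_{iX}^2F=-\partial_X^2F$. Therefore
$$LF=(s-t)DF.$$
Put $\Phi(Z)=ZZ^*$. For $X\in\mathfrak u_N$ we have $\Phi(Ze^{\tau X})=\Phi(Z)$. Since $F(PQ)=F(QP)$, we also have $F(\Phi(Ze^{i\tau X}))=F(Z^*Ze^{2i\tau X})$. Differentiating twice gives
$$L(F\circ\Phi)(Z)=-2t\,(DF)(Z^*Z)=-2t\,(DF)(\Phi(Z)).$$
By (3), it follows that $\mathbb E\operatorname{tr}Y^n$ equals $h^N_n(s-t)$ in the first case and $h^N_n(-2t)$ in the second, where
$$h_n^N(r)=\sum_k\frac{r^k}{k!}\,D^kp_n(I).$$
By Step 2, $D^kp_n(I)$ converges as $N\to\infty$ and has modulus at most $(n^2/2)^k$. So $h_n^N$ converges pointwise to an entire function of $r$. This function agrees with (7) for $r>0$, and hence for all real $r$. Thus $\mathbb E\operatorname{tr}Y^n\to\int z^n\,d\nu$.

The trace monomial $\operatorname{tr}Y^n$ has degree $|n|$ in the first case and $2|n|$ in the second. In both cases, (5) and (6) read
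$$\Big|\mathbb E\operatorname{tr}Y^n-\int z^n\,d\nu\Big|\le\frac{e^{\sigma n^2/2}}{N^2},\qquad|\operatorname{Cov}(\operatorname{tr}Y^m,\operatorname{tr}Y^n)|\le\frac{e^{\sigma(|m|+|n|)^2/2}}{N^2}.$$
Suppose first that $f$ is a Laurent polynomial, and put $b_n=e^{\sigma n^2}|a_n|$. Then $N^2$ times the bias is at most
$$\sum_n b_ne^{-\sigma n^2/2}\le\Theta(\sigma)\|f\|_{G_\sigma}.$$
Using $b_mb_n\le\frac12(b_m^2+b_n^2)$, we also get
$$N^2\operatorname{Var}\operatorname{tr}f(Y)\le\sum_{m,n}b_mb_n\,e^{-\sigma(|m|-|n|)^2/2}\le2\Theta(\sigma)\sum_m b_m^2 .$$

For general $f$, the truncations $f_K=\sum_{|n|\le K}a_nz^n$ converge to $f$ in $G_\sigma$ and locally uniformly. Applied to their differences, the two bounds show that $\operatorname{tr}f_K(Y)$ is Cauchy in $L^2$. It therefore converges in $L^2$ to its pointwise limit $\operatorname{tr}f(Y)$, and both bounds pass to the limit. Almost sure convergence follows as in Step 3. ∎

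### 3.3 Rough test functions on the unitary group

For a function $f$ on the unit circle, let $\|f\|_{\rm Lip}$ be its Lipschitz constant for arc length, and let $\|f\|_{H_p}^2=\sum_n(1+n^2)^p|\hat f(n)|^2$.

**Corollary 4** ([K1, Theorem 1.2]). *Let $U=U^N$ have law $\rho^N_s$.*

(a) *Almost surely, $\operatorname{tr}f(U)\to\int f\,d\nu_s$ for every continuous $f$.*

(b) *If $f$ is Lipschitz, then $\operatorname{Var}\operatorname{tr}f(U)\le s\,\|f\|_{\rm Lip}^2\,N^{-2}$.*

(c) *If $1<p<\frac32$ and $f\in H_p$, then*
$$\operatorname{Var}\operatorname{tr}f(U)\le\Big(\frac{2s}{3-2p}+\frac2{2p-1}\Big)\frac{\|f\|_{H_p}^2}{N^{2p-1}}.$$

Part (b) is due to Lévy and Maïda [LM] for real $f$. Kemp deduces it from their work with constant $2s$; the square on the norm is missing from the arXiv statement. We include the standard semigroup proof.

*Proof.* (a) Theorem 1 and (7) give the claim for Laurent polynomials. These are uniformly dense in the continuous functions on the circle.

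(b) Fejér means converge uniformly and do not increase the Lipschitz constant, so we may assume that $f$ is a Laurent polynomial. Let $F=\operatorname{tr}f$ and $\Gamma(F)=\sum_X|\partial_XF|^2$. We have $\partial_XF(U)=\operatorname{tr}(XB)$ with $B=Uf'(U)$. So (J), with $(s,t)=(1,0)$, gives
$$\Gamma(F)(U)=N^{-2}\operatorname{tr}(BB^*)\le N^{-2}\|f\|_{\rm Lip}^2 .$$
The heat semigroup $P_\tau=e^{\tau D}$ on $\mathrm U_N$ commutes with each $\partial_X$, because the metric is bi-invariant. Hence $\Gamma(P_\tau F)\le P_\tau\Gamma(F)$ by Jensen's inequality, and
$$\operatorname{Var}F(U)=\int_0^s\frac d{d\tau}P_\tau\big(|P_{s-\tau}F|^2\big)(I)\,d\tau=\int_0^sP_\tau\Gamma(P_{s-\tau}F)(I)\,d\tau\le\frac{s\|f\|_{\rm Lip}^2}{N^2}.$$

(c) By (b) and $|\operatorname{tr}U^n|\le1$, we have $\operatorname{Var}\operatorname{tr}U^n\le\min(1,sn^2/N^2)$. The Fourier series of $f$ converges absolutely. The Minkowski and Cauchy–Schwarz inequalities give
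$$\operatorname{Var}\operatorname{tr}f(U)\le\Big(\sum_{n\ne0}|\hat f(n)|\sqrt{\operatorname{Var}\operatorname{tr}U^n}\Big)^2\le2\|f\|_{H_p}^2\Big(\frac s{N^2}\sum_{n=1}^Nn^{2-2p}+\sum_{n>N}n^{-2p}\Big).$$
By comparison with integrals, the last two sums are at most $N^{3-2p}/(3-2p)$ and $N^{1-2p}/(2p-1)$. ∎
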